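\documentclass{amsart}
\usepackage{amscd,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection--\arabic{equation}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title[On Nikulin's theorem on the Brauer group]
{On Nikulin's theorem on the Brauer group of a real algebraic variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth real projective variety whose real locus has $s$
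components, and let $G=\operatorname{Gal}(\CC/\R)$. Nikulin proved that the
evaluation map ${}_2\Br'(X)\to(\Z/2)^s$ is onto whenever
$H^3(X(\CC)/G;\FF_2)\to H^3(X(\R);\FF_2)$ is injective. We give a short proof
without spectral sequences. Besides the Kummer sequence and Artin's comparison
theorem over $\CC$, it uses the exact sequences of a pair and of a double
covering, and the five lemma.

The same diagram gives the exact obstruction to surjectivity. For surfaces it
also gives short proofs of Nikulin's degeneration theorem and of his formula
for $\dim{}_2\Br'(X)$.
\end{abstract}

\maketitle

\section{Statement of the main results}

In \cite{N}, V.~V.~Nikulin related the Brauer group of a real variety to the
topology of its quotient by complex conjugation. The purpose of this note is
to give a simpler proof of his main theorem.

Let $X$ be a smooth projective variety over $\R$, and let
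$G=\{1,g\}=\operatorname{Gal}(\CC/\R)$. We put
\[
M=X(\CC),\qquad F=X(\R),\qquad Q=M/G,
\]
and write $i:F\to Q$ for the inclusion and $s$ for the number of components of
$F$. Cohomology has coefficients in $\FF_2$ unless others are shown. Let
${}_2\Br'(X)$ be the $2$-torsion of $\Br'(X)=H^2_{et}(X;\mathbf G_m)$. A Brauer
class has a value in $\Br(\R)=\Z/2$ at each real point. This value is locally
constant, so there is a homomorphism
\begin{equation}\label{xi}
\xi:{}_2\Br'(X)\longrightarrow H^0(F)=(\Z/2)^s .
\end{equation}

Surjectivity of $\xi$ goes back to E.~Witt \cite{W} for curves.
J.-L.~Colliot-Th\'el\`ene and R.~Parimala \cite{CT-P} proved it for surfaces
with $H^3(M)=0$. Nikulin's criterion applies in every dimension.

\begin{theorem}[{\cite[Theorem 0.1]{N}}]\label{main}
If $i^*:H^3(Q)\to H^3(F)$ is injective, in particular if $H^3(Q)=0$, then $\xi$
is surjective.
\end{theorem}

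The proof is in \S1, where we also determine the image of $\xi$ for arbitrary
$X$ (Theorem \ref{image}, which is a form of \cite[Theorem 1.6]{N}).

Later V.~A.~Krasnov \cite[Corollary 3.2]{Kr1} showed that classes of degree
$\dim X$ always separate the real components, and J.~van Hamel removed the
projectivity assumption; see \cite[Theorem 1.1]{B-L}. Thus $\xi$ is onto for all
surfaces. That result does not give Theorem \ref{main} in higher dimensions,
where a hypothesis is needed. For instance, O.~Benoist and S.~Lerbet show that
$\xi$ is not onto for a cubic threefold with disconnected real locus
\cite[\S2.3]{B-L}.

The proof in \cite{N} first compares the Hochschild--Serre spectral sequence
with one of Grothendieck's two spectral sequences of equivariant cohomology. It
then computes the initial terms of the other one from a simplicial double
complex, and studies three of its differentials. We need none of these steps.
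We read the hypothesis as saying that the coboundary $H^2(F)\to H^3(Q,F)$ is
\emph{onto}. The obstruction to extending a class of degree two from the real
locus lies in $H^3(Q,F)$. So it does not have to be computed: whatever it is, it
can be cancelled by adding an element of $H^2(F)$, and such an element is zero
at every point.

This argument needs two comparison isomorphisms, and both are known. The
first, between \'etale and equivariant cohomology, is due to D.~A.~Cox \cite{C};
see also \cite[Proposition 1.1]{N}. The second, for the pair $(Q,F)$, is
classical; see \cite[Ch.~VII]{Bre} and \cite[\S1.1.3]{B-W}. It appears with the
sequence of the pair in the proof of \cite[Proposition 1.3]{N}, where it is
applied in degrees above $2\dim X$. We assume neither isomorphism, but deduce
both from one elementary lemma. The induction in that lemma is a familiar
device; compare the proof of the weak Lefschetz theorem in \cite[\S2.3]{B-L}.

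In \S2 we derive the two general theorems of \cite{N} on surfaces. In both,
$X$ is a smooth projective geometrically connected surface with
$F\ne\emptyset$ and $H^3(Q)=0$.

\begin{theorem}[{\cite[Theorem 0.3]{N}}]\label{degen}
For such a surface, the Hochschild--Serre spectral sequence
\begin{equation}\label{HS}
E_2^{k,n}=H^k(G;H^n_{et}(X_\CC))\Longrightarrow H^{k+n}_{et}(X)
\end{equation}
degenerates. With $h_n=\dim H^n(M)$ and $m=\dim H^2(M)^G$, one has
\[
\dim H^n_{et}(X)=
\begin{cases}
1,&n=0,\\
h_1+1,&n=1,\\
m+h_1+1,&n=2,\\
2m-h_2+2h_1+1,&n=3,\\
2m-h_2+2h_1+2,&n\ge4.
\end{cases}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.4]{N}}]\label{formula}
For such a surface,
\[
\dim{}_2\Br'(X)=2s-1+h^{2,0}+h^{1,1}_--\rho_+ .
\]
Here $h^{1,1}_-$ is the dimension of the $(-1)$-eigenspace of $g$ on
$H^{1,1}(M)$, and $\rho_+$ is the rank of $(\Pic X_\CC)^G$.
\end{theorem}

The proofs in \cite{N} use Krasnov's numerical criterion for degeneration and a
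degree-by-degree study of the Smith sequence, and they deduce the second
theorem from the first. Below, the two theorems follow independently from one
exact sequence. The consequences for Enriques surfaces
\cite[Corollaries 0.2 and 0.5]{N} are then obtained as in \cite{N}, and we do
not repeat them.

The degree two case of our argument for Theorem \ref{degen} is close to a lemma
of F.~Mangolte and J.~van Hamel \cite[Lemma 2.1]{M-vH}. Krasnov developed
methods for computing Brauer groups in \cite{Kr2}. In \cite{Kr3} he applied
exact sequences for the equivariant cohomology of a surface to degeneration and
to the Brauer group. We know these two papers only from their abstracts, and
they may overlap with the sequence \eqref{MV} and with \S2.

\section{The proof of Theorem \ref{main}}

Let $G$ act antipodally on the contractible sphere $S^\infty$. Consider the
Borel construction and its projection to the quotient:
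\[
B=(M\times S^\infty)/G,\qquad q:B\to Q,\qquad
B_F=q^{-1}(F)=F\times\RP^\infty .
\]
We write $H^*(\RP^\infty)=\FF_2[\omega]$, and use the same letter for the
pull-backs of $\omega$ to $B$ and $B_F$. We work with sheaf cohomology, which
agrees with singular cohomology for these spaces. The cohomology of a closed
pair $(T,Z)$ is that of the constant sheaf on $T\setminus Z$ extended by zero.

Let $p:T'\to T$ be a double covering of spaces, or an \'etale double covering of
schemes. The diagonal and the sum over the fibres form an exact sequence of
sheaves $0\to\FF_2\to p_*\FF_2\to\FF_2\to0$. Since $p_*$ is exact, we get the
\emph{transfer sequence}
\begin{equation}\label{transfer}
\cdots\to H^{n-1}(T')\xrightarrow{\tr}H^{n-1}(T)\to H^n(T)
\xrightarrow{p^*}H^n(T')\xrightarrow{\tr}H^n(T)\to\cdots .
\end{equation}
There is such a sequence also for the pairs $T'=(M,F)$ and $T=(Q,F)$. To obtain
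it, take the sequence of sheaves for the covering
$M\setminus F\to Q\setminus F$ and extend it by zero to $Q$. The middle sheaf
has cohomology $H^*(M,F)$, because $M\to Q$ is proper with finite fibres.

\begin{lemma}\label{five}
Let $u^n:H^n(T_1)\to H^n(T_2)$ and $v^n:H^n(T'_1)\to H^n(T'_2)$ form a morphism
between two sequences \eqref{transfer}. If all $v^n$ are bijective, then so are
all $u^n$.
\end{lemma}

\begin{proof}
The groups vanish for $n<0$. Assume that $u^{n-1}$ is bijective. On the five
terms displayed in \eqref{transfer}, the morphism is
$(v^{n-1},u^{n-1},u^n,v^n,u^n)$. The injectivity half of the five lemma, which
involves only the first four terms, shows that $u^n$ is injective. So the fifth
map is injective, and the other half shows that $u^n$ is surjective.
\end{proof}

We quote Artin's comparison theorem \cite[Ch.~III, Theorem 3.12]{Mi}: for a
smooth complex variety $Z$, the functor $V\mapsto V^{an}$ on \'etale
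$Z$-schemes induces isomorphisms $H^n_{et}(Z)\cong H^n(Z^{an})$.

\begin{proposition}\label{compare}
For every $n$:
\begin{enumerate}
\item[(a)] there is an isomorphism $H^n_{et}(X)\cong H^n(B)$, natural in $X$;
\item[(b)] the map $q^*:H^n(Q,F)\to H^n(B,B_F)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{five} to the two squares of the diagram
\[
\begin{CD}
(X_\CC)_{et} @<<< M\times S^\infty @>>> M\\
@VVV @VV{p}V @VVV\\
X_{et} @<{\varepsilon}<< B @>{q}>> Q .
\end{CD}
\]

(a) Here $\varepsilon$ is the morphism of sites that sends an \'etale
$X$-scheme $U$ to the local homeomorphism
$B(U)=(U(\CC)\times S^\infty)/G\to B$. This functor preserves fibre products and
coverings, since over a small open set $W\subset\RP^\infty$ it is
$U\mapsto U(\CC)\times W$. It is natural in $X$.

If $V$ is \'etale over $X_\CC$, its space of complex points as an $\R$-scheme is
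$G\times V^{an}$, so $B(V)=V^{an}\times S^\infty$. In particular,
$\varepsilon$ pulls the covering $X_\CC\to X$ back to $p$, and so it induces a
morphism of transfer sequences. The map
$v^n:H^n_{et}(X_\CC)\to H^n(M\times S^\infty)=H^n(M)$ is Artin's isomorphism.

(b) Away from $F$, the map $q$ pulls the covering $M\to Q$ back to $p$. Since
pull-back commutes with extension by zero, $q$ induces a morphism from the
transfer sequence of $(Q,F)$ to that of $(B,B_F)$. The map
$v^n:H^n(M,F)\to H^n(M\times S^\infty,F\times S^\infty)$ is bijective because
$S^\infty$ is contractible.
\end{proof}

The Kummer sequence gives a natural exact sequence
\begin{equation}\label{Kummer}
0\to\Pic X/2\Pic X\to H^2_{et}(X)\to{}_2\Br'(X)\to0 .
\end{equation}
By (a), it yields a natural surjection $H^2(B)\to{}_2\Br'(X)$. For $\Spec\R$
this is the isomorphism $H^2(\RP^\infty)\cong\Br(\R)$. By naturality, the value
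at $P\in F$ of the Brauer class of $x\in H^2(B)$ is the restriction of $x$ to
$\{P\}\times\RP^\infty$.

\begin{proof}[Proof of Theorem \ref{main}]
The map $q$ relates the exact sequences of the two pairs:
\begin{equation}\label{ladder}
\minCDarrowwidth18pt
\begin{CD}
H^2(Q) @>>> H^2(F) @>{\delta_Q}>> H^3(Q,F) @>>> H^3(Q) @>{i^*}>> H^3(F)\\
@VVV @VV{q^*}V @VV{\cong}V @VVV @VVV\\
H^2(B) @>>> H^2(B_F) @>{\delta}>> H^3(B,B_F) @>>> H^3(B) @>>> H^3(B_F).
\end{CD}
\end{equation}
Since $i^*$ is injective, $\delta_Q$ is onto, and hence $\delta q^*$ is onto.
Given $f\in H^0(F)$, choose $b\in H^2(F)$ with
$\delta(q^*b)=\delta(f\omega^2)$. Then $f\omega^2+q^*b$ is killed by $\delta$,
so it extends to a class $x\in H^2(B)$. On $\{P\}\times\RP^\infty$ the map $q$
is constant, so $x$ restricts there to $f(P)\omega^2$. Thus $\xi$ sends the
Brauer class of $x$ to $f$.
\end{proof}

The same diagram describes the image of $\xi$ when nothing is assumed about
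$i^*$. By the K\"unneth formula, $H^*(B_F)=H^*(F)[\omega]$. Put
\[
N^n=H^n(B_F)/q^*H^n(F)=\bigoplus_{k<n}H^k(F)\,\omega^{n-k}.
\]
Let $\partial:N^n\to H^{n+1}(Q)$ be induced by the composition
\[
H^n(B_F)\xrightarrow{\delta}H^{n+1}(B,B_F)\cong H^{n+1}(Q,F)\to H^{n+1}(Q).
\]
By construction, $\partial$ takes values in $\Ker i^*$.

\begin{theorem}\label{image}
The sequence
\begin{equation}\label{MV}
\cdots\to H^n(Q)\xrightarrow{q^*}H^n(B)\to N^n
\xrightarrow{\partial}H^{n+1}(Q)\to\cdots
\end{equation}
is exact. The image of $\xi$ is the kernel of the map
\[
H^0(F)\longrightarrow
\Ker\bigl(i^*:H^3(Q)\to H^3(F)\bigr)\big/\partial\bigl(H^1(F)\omega\bigr),
\qquad f\longmapsto\partial(f\omega^2).
\]
\end{theorem}

\begin{proof}
Continue \eqref{ladder} to all degrees. Every third vertical arrow is bijective,
so the usual diagram chase (the Barratt--Whitehead lemma) gives a
Mayer--Vietoris sequence
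\[
\cdots\to H^n(Q)\to H^n(B)\oplus H^n(F)\to H^n(B_F)\to H^{n+1}(Q)\to\cdots .
\]
Dividing by the acyclic subcomplexes $H^n(F)\xrightarrow{\sim}q^*H^n(F)$ gives
\eqref{MV}. Now $f$ lies in the image of $\xi$ if and only if
$f\omega^2+a\omega\in N^2$ comes from $H^2(B)$ for some $a\in H^1(F)$. By
exactness, this means that $\partial(f\omega^2)=\partial(a\omega)$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.6]{N}, the maps $a\mapsto\partial(a\omega)$ and
$f\mapsto\partial(f\omega^2)$ appear as the differentials $d_2^{1,1}$ and
$d_3^{0,2}$. We do not use this, but it can be checked as follows. The total
complex in \cite{N} is $C^*(M)[\omega]$ with differential $D=d+(1+g)\omega$,
which is the cellular cochain complex of $B$. Extend a cocycle $c$ on $F$ by
zero to a cochain $c_0$ on $M$. An invariant cochain vanishing on $F$ is
$(1+g)$ times a cochain vanishing on $F$. So we can solve
$dc_{j-1}=(1+g)c_j$ for $j=1,\dots,k$, with $c_j$ vanishing on $F$. Then
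$D(c_0\omega^k+\dots+c_k)=dc_k$. Hence $dc_k$ represents both
$\partial(c\,\omega^k)$ and $d_{k+1}(c)$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} works with $\omega^n$ in place of $\omega^2$,
for any $n\ge1$. It shows that the evaluation map $H^n_{et}(X)\to(\Z/2)^s$ of
\cite[Remark 1.8]{N} is onto whenever $H^{n+1}(Q)\to H^{n+1}(F)$ is injective.
\end{remark}

\section{The proofs of Theorems \ref{degen} and \ref{formula}}

Let $X$ be a surface as in these theorems. Near a real point, $Q$ has the form
$\R^2\times(\R^2/\pm1)$. Thus $Q$ is a closed connected $4$-manifold. By
Poincar\'e duality, the hypothesis $H^3(Q)=0$ gives
\begin{equation}\label{odd}
H^n(Q)=0\quad\text{for all odd }n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{degen}]
Let $K^n$ be the kernel of $H^n(B)\to H^n(B_F)$. By \eqref{MV} and \eqref{odd},
$K^n=0$ for odd $n$. Since $\omega$ is not a zero divisor in $H^*(F)[\omega]$,
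the relation $\omega y\in K^{n+1}$ implies $y\in K^n$.

Consider the transfer sequence of $p:M\times S^\infty\to B$. Its connecting map
is multiplication by the class $\omega$ of the covering, and $p^*\tr=1+g$. Let
$x\in H^n(M)$. Then $\omega\tr x=0$, so $\tr x\in K^n$. If $n$ is odd, this
gives $\tr x=0$. If $n$ is even and $gx=x$, then $p^*\tr x=0$, so
$\tr x=\omega y$ with $y\in K^{n-1}=0$. In both cases $x$ lies in the image of
$p^*$. Hence $G$ acts trivially on $H^1(M)$ and $H^3(M)$. Moreover, by
Proposition \ref{compare}(a), $H^n_{et}(X)\to H^n_{et}(X_\CC)^G$ is onto for all
$n$.

The last statement says that all differentials of \eqref{HS} vanish on the
column $E_2^{0,*}$. The differentials are linear over $H^*(G)=\FF_2[\omega]$.
This column generates $E_2$ as a module, because $H^k(G;A)=A^G/(1+g)A$ for any
$\FF_2[G]$-module $A$ and $k>0$. So \eqref{HS} degenerates.

For $n=0,1,3,4$ and every $k\ge0$, the dimension of $E_2^{k,n}$ is
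$1,h_1,h_1,1$ respectively. The dimension of $E_2^{k,2}$ is $m$ for $k=0$ and
$2m-h_2$ for $k>0$. Adding along the diagonals gives the formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Put $e_n=\dim H^n_{et}(X)=\dim H^n(B)$. By \eqref{odd}, the sequence \eqref{MV}
contains the exact sequence
\[
0\to H^1(B)\to H^0(F)\to H^2(Q)\to H^2(B)\to H^0(F)\oplus H^1(F)\to0 .
\]
We have $\dim H^2(Q)=\chi(Q)-2$ and $\dim H^1(F)=2s-\chi(F)$. The transfer
sequence of $(Q,F)$ gives $\chi(M)+\chi(F)=2\chi(Q)$. Therefore
\begin{equation}\label{count}
e_2-e_1=\dim H^2(Q)+\dim H^1(F)=2s-2+\chi(M)-\chi(Q).
\end{equation}

Next, $H^*(Q;\CC)=H^*(M;\CC)^G$ (see \cite[Ch.~III, Theorem 2.4]{Bre}), and $g$
exchanges $H^{a,b}(M)$ with $H^{b,a}(M)$. As $H^1(Q;\CC)=0$ by \eqref{odd}, we
get $H^1(M;\CC)=0$, and then $H^3(M;\CC)=0$ by duality. Also, $g$ preserves the
orientation of $M$. So the $(-1)$-eigenspace of $g$ on $H^*(M;\CC)$ lies in
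degree two, and
\begin{equation}\label{Hodge}
\chi(M)-\chi(Q)=h^{2,0}+h^{1,1}_- .
\end{equation}

Finally, $\Pic X_\CC$ is finitely generated because $H^1(M;\CC)=0$, and
$\Pic X=(\Pic X_\CC)^G$ because $F\neq\emptyset$. Hence
$\dim\Pic X/2\Pic X=\rho_++\dim{}_2\Pic X$. The Kummer sequence in degree one,
\[
0\to\R^*/\R^{*2}\to H^1_{et}(X)\to{}_2\Pic X\to0,
\]
gives $\dim{}_2\Pic X=e_1-1$. By \eqref{Kummer}, we get
$\dim{}_2\Br'(X)=e_2-e_1+1-\rho_+$. Substituting \eqref{count} and \eqref{Hodge}
completes the proof.
\end{proof}

\begin{thebibliography}{M-vH}

\bibitem[B-L]{B-L} O.~Benoist and S.~Lerbet,
\emph{Separating components of real algebraic varieties by cohomological
invariants}, arXiv:2610.18562.

\bibitem[B-W]{B-W} O.~Benoist and O.~Wittenberg,
\emph{On the integral Hodge conjecture for real varieties, I},
Invent. Math. \textbf{222} (2020), 1--77; arXiv:1801.00872.

\bibitem[Bre]{Bre} G.~E.~Bredon,
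\emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CT-P]{CT-P} J.-L.~Colliot-Th\'el\`ene and R.~Parimala,
\emph{Real components of algebraic varieties and \'etale cohomology},
Invent. Math. \textbf{101} (1990), 81--99.

\bibitem[C]{C} D.~A.~Cox,
\emph{The \'etale homotopy type of varieties over $\R$},
Proc. Amer. Math. Soc. \textbf{76} (1979), 17--22.

\bibitem[Kr1]{Kr1} V.~A.~Krasnov,
\emph{On equivariant Grothendieck cohomology of a real algebraic variety, and
its applications}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{58}:3 (1994), 36--52.

\bibitem[Kr2]{Kr2} V.~A.~Krasnov,
\emph{The cohomological Brauer group of a real algebraic variety},
Izv. Math. \textbf{60}:5 (1996), 933--962.

\bibitem[Kr3]{Kr3} V.~A.~Krasnov,
\emph{The equivariant cohomology groups of a real algebraic surface and their
applications}, Izv. Math. \textbf{60}:6 (1996), 1193--1217.

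\bibitem[M-vH]{M-vH} F.~Mangolte and J.~van Hamel,
\emph{Algebraic cycles and topology of real Enriques surfaces},
Compositio Math. \textbf{110} (1998), 215--237; arXiv:alg-geom/9606007.

\bibitem[Mi]{Mi} J.~S.~Milne,
\emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[N]{N} V.~V.~Nikulin,
\emph{On the Brauer group of real algebraic surfaces}, arXiv:alg-geom/9311011.

\bibitem[W]{W} E.~Witt,
\emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper
\"uber reellem Funktionenk\"orper},
J. Reine Angew. Math. \textbf{171} (1934), 4--11.

\end{thebibliography}

\end{document}
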